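\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Pfaffian Ideals and Simultaneous Diagonalization]
{Initial Ideals of Pfaffian Ideals via Simultaneous Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary phylogenetic tree determines a toric initial ideal of $I_{2,n}$, the
ideal of the Grassmannian $\mathrm{Gr}(2,\cc^n)$. Long proved that this
degeneration commutes with taking the second secant ideal exactly when the tree
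has fewer than five cherries. We give a short proof, which needs no primeness
theorem for the degenerate Pfaffian ideal, no lower bound on secant dimensions,
and no computer calculation. The problem reduces to diagonalizing two generic
quadratic forms simultaneously. The same argument shows that, for these trees,
the degeneration commutes with all higher secants.
\end{abstract}

\maketitle

\section{Introduction}

For an affine cone $X\subseteq\cc^m$, let $X^{\{r\}}$ be the Zariski closure of
the set of sums of $r$ points of $X$. This is the \emph{$r$-secant variety} of
$X$, and its vanishing ideal is the \emph{$r$-secant ideal} $I(X)^{\{r\}}$.
Simis and Ulrich \cite{SU} and Sturmfels and Sullivant \cite{StSu} studied
secant ideals by degeneration. An initial ideal of a secant ideal always lies in
the secant of the initial ideal, and one asks when the two agree.

We consider this question for the Pl\"ucker ideal $I_{2,n}$, whose secant ideals
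are generated by Pfaffians. Each binary tree $\T$ with $n$ labeled leaves has a
toric ideal $J_\T$, its \emph{Pl\"ucker tree ideal}. Speyer and Sturmfels showed
that these ideals are degenerations of $I_{2,n}$.

\begin{thm}[{\cite[Section 4]{SpSt}}]\label{thm:ss}
Give the edges of a binary phylogenetic $[n]$-tree $\T$ positive lengths, and
let $\omega_{ij}$ be the distance between the leaves $i$ and $j$. Then
$J_\T=\tau\cdot\ini_\omega(I_{2,n})$ for some $\tau\in\{\pm1\}^{\binom n2}$,
acting by $p_{ij}\mapsto\tau_{ij}p_{ij}$.
\end{thm}

Sullivant met the secants of $J_\T$ in his work on Gaussian Bayesian networks
and proposed the following.

\begin{conj}[{\cite[Conjecture 7.10]{Sul}}]\label{conj}
If $J_\T=\tau\cdot\ini_\omega(I_{2,n})$, then
$J_\T^{\{r\}}=\tau\cdot\ini_\omega(I_{2,n}^{\{r\}})$.
\end{conj}

Long disproved the conjecture and found all the trees for which it holds with
$r=2$. Our purpose is to give a simpler proof of his theorem.

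\begin{thm}[{\cite[Theorem 1.3]{Long}}]\label{thm:main}
Suppose that $J_\T=\tau\cdot\ini_\omega(I_{2,n})$ for a binary phylogenetic
$[n]$-tree $\T$ and vectors $\omega\in\rr^{\binom n2}$ and
$\tau\in\{\pm1\}^{\binom n2}$. Then
$J_\T^{\{2\}}=\tau\cdot\ini_\omega(I_{2,n}^{\{2\}})$ if and only if $\T$ has at
most four cherries.
\end{thm}

Necessity is a short dimension count, and the work lies in sufficiency. The
proof in \cite{Long}, the only earlier one we know, has two main parts. The
first shows that $\ini_\omega(I_{2,n}^{\{r\}})$ is prime, by successive
eliminations that rely on specially chosen embeddings of $\T$ and on the
equidimensionality theorem of \cite{KS}. The second bounds the dimension of
$J_\T^{\{2\}}$ from below by Draisma's tropical method \cite{Dra}, in an
induction whose base cases come from a computer search. Caterpillar trees are
treated separately.

We use neither part. Instead we take a general zero of
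$\ini_\omega(I_{2,n}^{\{2\}})$ and show by linear algebra that it lies on the
secant variety. Leaves outside the cherries can be discarded, because their rows
depend linearly on the remaining ones. For a tree with $c\le4$ cherries, what is
left amounts to $c-2$ quadratic forms, and diagonalizing them simultaneously
splits the point into two summands. Apart from standard facts about trees,
Pl\"ucker tree ideals and Pfaffians, we quote only the Gr\"obner basis theorem
of Jonsson and Welker \cite{JW}. That theorem does not involve trees, and it is
also the starting point of \cite{Long}.

Two arguments below are due to Long, and we include their proofs. They are the
dimension count \cite[Lemma 4.1]{Long} and the use of \cite{JW} to recognize a
nonzerodivisor by its leading term \cite[Corollary 2.3 and Lemma 3.5]{Long}.
Flattenings along edges are a standard tool in phylogenetics \cite{AR}, as is
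simultaneous diagonalization in the study of tensor rank \cite{Str,CEO}. We do
not recover Long's primeness theorem for arbitrary trees. On the other hand, the
method extends to every $r$, which appears to be new for trees with three or
four cherries.

\begin{thm}\label{thm:higher}
If $\T$ has at most four cherries, then Conjecture \ref{conj} holds for $\T$ and
all $r\ge2$.
\end{thm}

Section \ref{sec:trees} restates the problem in terms of skew-symmetric
matrices. Section \ref{sec:radical} describes the general zeros of the initial
ideal. Section \ref{sec:secants} places them on the secant variety and proves
Theorem \ref{thm:main}. Section \ref{sec:beyond}, which is not needed for that
proof, treats higher secants.

\section{Pl\"ucker Tree Ideals}\label{sec:trees}

A \emph{binary phylogenetic $[n]$-tree} $\T$ has leaf set $[n]=\{1,\dots,n\}$,
and all its other vertices have degree three. Deleting an edge divides $[n]$
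into two \emph{sides}, which form a \emph{split} $F|G$. The split is
\emph{nontrivial} if $|F|,|G|\ge2$. For distinct $i,j\in F$ and distinct
$k,l\in G$ we call $ij|kl$ a \emph{quartet} of $\T$. A \emph{cherry} is a pair
of leaves with a common neighbor.

All our ideals are zero for $n\le3$, so we assume $n\ge4$. Then the cherries are
pairwise disjoint sides. A nontrivial split separates no cherry, and each of its
sides contains one. A labeling of the leaves is \emph{circular} if it follows
their order around a planar drawing of $\T$. In that case every side is a cyclic
interval.

We regard $\cc[p_{ij}:1\le i<j\le n]$ as the coordinate ring of the space of
skew-symmetric $n\times n$ matrices $p$, so that $p_{ji}=-p_{ij}$. The submatrix
with rows $F$ and columns $G$ is written $p_{F,G}$, and is called a
\emph{flattening} when $F|G$ is a split. Put
\[
X_\T=\{p:\ \rank p_{F,G}\le1\text{ for every nontrivial split $F|G$ of $\T$}\}.
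\]
Initial forms consist of the terms of largest weight.

The prime ideal $J_\T$ is the kernel of the map sending $p_{ij}$, for $i<j$, to
the product of indeterminates $y_e$ over the edges $e$ between $i$ and $j$. It
is generated by one binomial for each quartet $ij|kl$, the difference of the two
monomials that match $\{i,j\}$ with $\{k,l\}$ \cite[Section 4]{SpSt}.

From now on $\omega$ and $\tau$ are as in Theorem \ref{thm:main}, and
$J=\ini_\omega(I_{2,n})=\tau\cdot J_\T$.

\begin{lemma}\label{lem:setup}
We have $J=I(X_\T)$. After a constant is added to all its coordinates, $\omega$
is the vector of distances between the leaves for some positive edge lengths on
$\T$.
\end{lemma}

\begin{proof}
Grade the ring by $\deg p_{ij}=e_i+e_j\in\mathbb Z^n$, and let $ij|kl$ be a
quartet. In degree $e_i+e_j+e_k+e_l$ the ideal $I_{2,n}$ is spanned by
$p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}$, so $J$ is spanned there by the initial
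form of this quadric. The generator $p_{ik}p_{jl}\pm p_{il}p_{jk}$ of
$\tau\cdot J_\T$ must therefore be the minor $p_{ik}p_{jl}-p_{il}p_{jk}$. This
proves the first claim, and it gives
\[
\omega_{ij}+\omega_{kl}<\omega_{ik}+\omega_{jl}=\omega_{il}+\omega_{jk}.
\]
Adding a large constant makes $\omega$ a metric with strict triangle
inequalities that satisfies this four-point condition. By the tree-metric
theorem \cite[Chapter 7]{SeSt}, it is the leaf metric of a tree with positive
edge lengths. That tree has the same quartets as $\T$, so it is $\T$.
\end{proof}

Adding a constant does not affect initial forms of homogeneous polynomials, so
we take $\omega$ to be such a distance vector. Let
\[
K=\ini_\omega(I_{2,n}^{\{2\}}).
\]
Secants commute with the linear change of coordinates $\tau$, so the equality in
Theorem \ref{thm:main} says that $K=I(X_\T^{\{2\}})$. In this form the problem
has no sign vector, and we may relabel the leaves freely by permuting the rows
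and columns of $p$ together.

\subsection{Initial Forms of Pfaffians}

For $S=\{i_1<\dots<i_{2k}\}$, let $\Pf_S$ be the Pfaffian of $p_{S,S}$. It has
one term for each perfect matching of $S$, and its \emph{crossing monomial} is
$p_{i_1i_{k+1}}p_{i_2i_{k+2}}\cdots p_{i_ki_{2k}}$. Classically,
$I_{2,n}^{\{r\}}$ is the ideal of the skew-symmetric matrices of rank at most
$2r$. It is generated by the $\Pf_S$ with $|S|=2r+2$, and for $n\ge2r$ its
variety has dimension $2rn-2r^2-r$; see \cite{PS,JW}.

\begin{thm}[{\cite[Theorem 2.1 and Section 4]{JW}}]\label{thm:jw}
There is a term order $\prec$ for which the leading monomial of every $\Pf_S$ is
its crossing monomial, and for which, for every $r$, the crossing monomials of
degree $r+1$ generate $\ini_\prec(I_{2,n}^{\{r\}})$.
\end{thm}

The initial forms for $\omega$ can be read from the tree; compare
\cite[Section 4]{Long} and \cite[Section 2.2]{CS}.

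\begin{lemma}\label{lem:forms}
Let $|S|=2k$, and call a side $F$ \emph{small} if $|F\cap S|\le k$. Then
$\ini_\omega(\Pf_S)$ consists of the terms whose matchings have no pair inside a
small side. For a circular labeling, the crossing monomial is among them.
\end{lemma}

\begin{proof}
We may assume that the labeling is circular. A matching has weight
$\sum_e\ell_em_e$, where $\ell_e>0$ is the length of the edge $e$ and $m_e$ is
the number of pairs that $e$ separates. Every edge $e$ has a small side $F$, and
$m_e\le|F\cap S|$, with equality exactly when no pair lies inside $F$. The
crossing matching attains all these bounds at once, since $F\cap S$ is a cyclic
interval of $S$ with at most $k$ elements.
\end{proof}

\subsection{Outline of the Proof of Theorem \ref{thm:main}}

For every tree we have
\begin{equation}\label{eq:easy}
K\subseteq I(X_\T^{\{2\}}).
\end{equation}
This is the inclusion of \cite{SU} and \cite[Theorem 4.1]{StSu}, for a weight
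vector. To see it, take two sets of variables $x,y$, both weighted by $\omega$.
If $f\in I_{2,n}^{\{2\}}$, then $f(x+y)\in I_{2,n}(x)+I_{2,n}(y)$. The union of
two Gr\"obner bases in disjoint variables is a Gr\"obner basis, so taking
initial forms gives $(\ini_\omega f)(x+y)\in J(x)+J(y)$. Thus $\ini_\omega f$
vanishes on $X_\T+X_\T$.

The reverse inclusion passes through the following matrices.

\begin{defn}\label{def:adm}
A skew-symmetric matrix $p$ is \emph{admissible} for $\T$ if
\begin{enumerate}
\item[(a)] every flattening of $p$ has rank at most $2$;
\item[(b)] $p_{A,B}$ is invertible for any two distinct cherries $A,B$;
\item[(c)] $p_{A,B}\,p_{C,B}^{-1}\,p_{C,A}$ is symmetric for any three distinct
cherries $A,B,C$.
\end{enumerate}
\end{defn}

We show that $K$ contains every polynomial vanishing on the admissible matrices,
and then that these matrices lie in $X_\T^{\{2\}}$ if there are at most four
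cherries.

\section{Radical Initial Ideals of the Pfaffian Ideals}\label{sec:radical}

In this section $\T$ may have any number of cherries.

\begin{thm}\label{thm:dense}
A polynomial that vanishes on all admissible matrices lies in $K$.
\end{thm}

This follows from the Nullstellensatz and two lemmas.

\begin{lemma}\label{lem:nzd}
The ideal $K$ is radical, and $\det p_{A,B}$ is a nonzerodivisor modulo $K$ for
any two distinct cherries $A,B$.
\end{lemma}

\begin{proof}
Draw the path from $A$ to $B$ horizontally and hang the rest of the tree below
it. This gives a circular labeling with $A=\{1,2\}$ and $B=\{3,4\}$. Let
$\mathcal M$ be the ideal of the cubic crossing monomials. By Lemma
\ref{lem:forms} and Theorem \ref{thm:jw}, we have
$\mathcal M\subseteq\ini_\prec(K)$. Both ideals have the Hilbert function of
$I_{2,n}^{\{2\}}$, so they are equal. Since $\mathcal M$ is squarefree, $K$ is
radical.

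The leading monomial of $\det p_{A,B}=p_{13}p_{24}-p_{14}p_{23}$ is
$p_{13}p_{24}$. It is coprime to the generators of $\mathcal M$, whose variables
$p_{ij}$ all have $j-i\ge3$. Given $f\notin K$, reduce $f$ modulo $K$ so that
$\ini_\prec(f)\notin\mathcal M$. Then
$p_{13}p_{24}\ini_\prec(f)\notin\mathcal M$, and so $f\det p_{A,B}\notin K$.
\end{proof}

\begin{lemma}\label{lem:adm}
A point $p\in V(K)$ that satisfies \textup{(b)} is admissible.
\end{lemma}

\begin{proof}
Let $F|G$ be a split, and let $F'\subseteq F$ and $G'\subseteq G$ have three
elements each. By Lemma \ref{lem:forms}, only matchings of $F'$ with $G'$ occur
in $\ini_\omega(\Pf_{F'\cup G'})$. These all have the same weight, because all
their paths pass through the edge of the split. Hence the initial form is
$\pm\det p_{F',G'}$, which proves (a).

Let $A,B,C$ be distinct cherries and $S=A\cup B\cup C$. These cherries are small
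sides, and a small side meets at most one of them. So $\ini_\omega(\Pf_S)$ is,
up to sign, the Pfaffian of
\[
\begin{pmatrix}
0&p_{A,B}&p_{A,C}\\ p_{B,A}&0&p_{B,C}\\ p_{C,A}&p_{C,B}&0
\end{pmatrix}.
\]
Subtract $p_{A,C}\,p_{B,C}^{-1}$ times the second block row from the first, and
perform the transposed operation on the columns. This preserves the Pfaffian and
clears the blocks $(A,C)$ and $(C,A)$. The block $(A,A)$ becomes $Q^t-Q$, where
$Q=p_{A,B}\,p_{C,B}^{-1}\,p_{C,A}$. Now $C$ can only be matched with $B$, so the
Pfaffian is $\pm(Q_{12}-Q_{21})\det p_{B,C}$. Its vanishing gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $f$ vanish on the admissible matrices, and let $\delta$ be the product of
the $\det p_{A,B}$ over all pairs of distinct cherries. By Lemma \ref{lem:adm},
$\delta f$ vanishes on $V(K)$. By Lemma \ref{lem:nzd}, first $\delta f\in K$ and
then $f\in K$.
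\end{proof}

\section{Secants of the Pl\"ucker Tree Ideals}\label{sec:secants}

We begin with Long's obstruction.

\begin{lemma}\label{lem:five}
If $\T$ has $c\ge5$ cherries, then $K\ne I(X_\T^{\{2\}})$.
\end{lemma}

\begin{proof}
The $c$ coordinates indexed by cherries occur in no nontrivial flattening. Thus
$X_\T=X'\times\cc^c$ with $\dim X'=2n-3-c$, and
\[
\dim X_\T^{\{2\}}\le2(2n-3-c)+c=4n-6-c<4n-10=\dim V(K).\qedhere
\]
\end{proof}

For the remaining trees we construct the two summands.

\begin{thm}\label{thm:split}
If $\T$ has at most four cherries, then every admissible matrix $p$ lies in
$X_\T^{\{2\}}$.
\end{thm}

\begin{proof}
We use induction on the number of leaves.

\medskip
\noindent\underline{Case 1}: Some leaf $m$ lies in no cherry.
\medskip

The neighbor of $m$ divides the other leaves into two sides $L$ and $R$, which
contain cherries $A\subseteq L$ and $B\subseteq R$. Deleting $m$ and suppressing
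its neighbor gives a tree $\T'$ with the same cherries. Deleting row and column
$m$ of $p$ gives a matrix $p'$ admissible for $\T'$, so
$p'\in X_{\T'}^{\{2\}}$ by induction.

The flattening $p_{L\cup\{m\},R}$ has rank at most two by (a), and its two rows
indexed by $A$ are independent by (b). So they span its row $m$. The same holds
with the sides exchanged. Hence there are row vectors $\alpha,\beta\in\cc^2$
with
\[
p_{m,R}=\alpha\,p_{A,R},\qquad p_{m,L}=\beta\,p_{B,L}.
\]
Fix $\alpha$ and $\beta$. Let $\Phi$ be the linear map that adds a row and
column $m$ to any skew-symmetric matrix on $L\cup R$ by these formulas. Then
$p=\Phi(p')$.

Let $q\in X_{\T'}$, and let $F|G$ be a nontrivial split of $\T$ with $m\in F$.
Then $G$ lies in $L$ or in $R$; say $G\subseteq R$, so that $A\subseteq F$. Row
$m$ of $\Phi(q)_{F,G}$ is a combination of the rows indexed by $A$, and the rows
other than $m$ form a flattening of $q$. So $\Phi(q)_{F,G}$ has rank at most
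one. Thus $\Phi(X_{\T'})\subseteq X_\T$. Since $\Phi$ is linear, it follows that
$p\in\Phi(X_{\T'}^{\{2\}})\subseteq X_\T^{\{2\}}$.

\medskip
\noindent\underline{Case 2}: Every leaf lies in a cherry.
\medskip

Suppose that there are four cherries $A=\{a_1,a_2\},\dots,D=\{d_1,d_2\}$, named
so that $A\cup B\,|\,C\cup D$ is a split. Each of the other nontrivial splits
cuts off one cherry. For three cherries, omit $D$ in what follows; for two, omit
$B$ and $D$.

Let $g$ be block diagonal with blocks $g_A,g_B,g_C,g_D\in GL_2(\cc)$. The linear
map $p\mapsto gpg^t$ preserves admissibility. It also preserves $X_\T$, and
hence $X_\T^{\{2\}}$. Using $g_C$, $g_D$ and then $g_B$, we make $p_{A,C}$,
$p_{A,D}$ and $p_{B,C}$ equal to the identity matrix $\one$. Condition (a) for
$A\cup B\,|\,C\cup D$ forces $p_{B,D}=\one$. Condition (c) for the triples
$(A,B,C)$ and $(C,D,A)$ says that $M=p_{A,B}$ and $N=p_{C,D}$ are symmetric. So
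\begin{equation}\label{eq:normal}
p=\begin{pmatrix}
*&M&\one&\one\\
-M&*&\one&\one\\
-\one&-\one&*&N\\
-\one&-\one&-N&*
\end{pmatrix},\qquad M=M^t,\quad N=N^t.
\end{equation}

We show that all skew-symmetric matrices of this form lie in $X_\T^{\{2\}}$. As
that set is closed, we may assume that $N$ is invertible and that $NM$ has
distinct eigenvalues. An eigenbasis of $NM$ is then orthogonal for both of the
symmetric forms $M$ and $N^{-1}$. So there is an invertible $h$ with $hMh^t$ and
$hN^{-1}h^t$ diagonal. Acting by $g_A=g_B=h$ and $g_C=g_D=(h^t)^{-1}$ keeps the
identity blocks and makes both $M$ and $N$ diagonal.

Now, outside the blocks marked $*$, we have $p=q_1+q_2$, where $q_s$ retains the
entries with both indices in $\{a_s,b_s,c_s,d_s\}$. Put the blocks marked $*$
into $q_1$; they occur in no nontrivial flattening. The flattening of $q_s$
whose rows are a cherry has just one nonzero row. The flattening at
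$A\cup B\,|\,C\cup D$ has two nonzero rows, which are equal. Hence
$q_1,q_2\in X_\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With five or more cherries, equality fails by Lemma \ref{lem:five}. With at most
four, every $f\in I(X_\T^{\{2\}})$ vanishes on the admissible matrices by
Theorem \ref{thm:split}, and so lies in $K$ by Theorem \ref{thm:dense}. Together
with \eqref{eq:easy}, this gives $K=I(X_\T^{\{2\}})$.
\end{proof}

\section{Beyond the Second Secant}\label{sec:beyond}

Two generic quadratic forms are simultaneously diagonalizable in any number of
variables. To use this, we replace cherries by sets of $r$ leaves. Following
\cite{Long}, an \emph{$r$-cluster} is a set $A=\{a_1,\dots,a_r\}$ such that
$\{a_1,\dots,a_k\}$ is a side for every $1\le k\le r$.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $K_r=\ini_\omega(I_{2,n}^{\{r\}})$. We must show that $K_r=J^{\{r\}}$. The
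proof of \eqref{eq:easy}, with $r$ sets of variables, gives
$K_r\subseteq J^{\{r\}}$.

\medskip
\noindent\underline{Step 1}: Enlarging the tree.
\medskip

If $K_r=J^{\{r\}}$ holds for a tree, then it holds after a leaf $m$ is deleted.
To see this, intersect both ideals with the subring of the variables not
involving $m$. This operation takes $I_{2,n}$ to $I_{2,n-1}$. It commutes with
secants, because it corresponds to a linear projection. It commutes with
$\ini_\omega$, because our ideals are $\mathbb Z^n$-graded and the subring is a
sum of graded pieces.

We may therefore attach $r-2$ new leaves along the interior edge next to each
cherry, keeping the distances between the old leaves. Theorem \ref{thm:ss}
applies to the new tree, whose cherries lie in pairwise disjoint $r$-clusters,
one for each cherry. Call these clusters the \emph{ends}. Every split either
separates no end or has a side contained in an end. Define
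\emph{$r$-admissible} as in Definition \ref{def:adm}, with ends in place of
cherries and rank at most $r$ in (a).

\medskip
\noindent\underline{Step 2}: A polynomial vanishing on the $r$-admissible
matrices lies in $K_r$.
\medskip

In the proof of Lemma \ref{lem:nzd}, label two given ends $A=\{1,\dots,r\}$ and
$B=\{r+1,\dots,2r\}$. Then $\det p_{A,B}$ has leading monomial
$\prod_ip_{i,i+r}$, while the variables $p_{ij}$ of a crossing monomial of
degree $r+1$ have $j-i\ge r+1$. So $K_r$ is radical, and $\det p_{A,B}$ is a
nonzerodivisor modulo $K_r$.

In the proof of Lemma \ref{lem:adm}, taking $|F'|=|G'|=r+1$ gives (a). For (c),
take distinct ends $A,B,C$, a two-element set $A'\subseteq A$, and
$S=A'\cup B\cup C$. The three ends are small sides. A side that meets two of
them contains two of them, hence at least $r+2$ elements of $S$, and is not
small. So $\ini_\omega(\Pf_S)$ is again the Pfaffian with its three diagonal
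blocks set to zero. The same row operation shows that
$p_{A,B}\,p_{C,B}^{-1}\,p_{C,A}$ has a symmetric principal submatrix on $A'$. As
$A'$ is arbitrary, (c) follows. We conclude as in Theorem \ref{thm:dense}.

\medskip
\noindent\underline{Step 3}: Every $r$-admissible matrix $p$ lies in
$X_\T^{\{r\}}$.
\medskip

Case 1 of Theorem \ref{thm:split}, with ends $A,B$ and $\alpha,\beta\in\cc^r$,
removes the leaves outside the ends. So assume that the ends cover $[n]$. Block
diagonal matrices $g$, with a block in $GL_r(\cc)$ for each end, preserve (b),
(c), and the ranks of the flattenings that separate no end. As in Case 2, they
bring $p$ to the form \eqref{eq:normal}, and they diagonalize generic $M$ and
$N$. Since $X_\T^{\{r\}}$ is closed, we may assume that $p=g\hat pg^t$, where
$\hat p$ has the form \eqref{eq:normal} with $M$ and $N$ diagonal.

Split $\hat p$ as in Case 2, now into $r$ summands, and apply $g$. Outside the
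diagonal blocks this gives $p=q_1+\dots+q_r$, where each flattening of $q_s$
that separates no end has rank at most one. Moreover, for each end $A$, the
columns of $(q_s)_{A,[n]\setminus A}$ are multiples of the $s$th column $u^s$ of
$g_A$.

It remains to fill in the diagonal block of each end $A=\{a_1,\dots,a_r\}$.
Since $u^1,\dots,u^r$ is a basis, we can write $p_{A,A}=\sum_su^s(w^s)^t$ for
some vectors $w^s$. Set $(q_s)_{a_ia_j}=u^s_iw^s_j$ for $i<j$, and extend
skew-symmetrically. Then $p=q_1+\dots+q_r$. In the flattening of $q_s$ with rows
$\{a_1,\dots,a_k\}$, every column is a multiple of $(u^s_1,\dots,u^s_k)^t$.
This accounts for all remaining nontrivial splits, so each $q_s$ lies in $X_\T$.

Steps 2 and 3 give $J^{\{r\}}\subseteq K_r$.
\end{proof}

By Theorems \ref{thm:main} and \ref{thm:higher}, a tree satisfies Conjecture
\ref{conj} for all $r$ at once if and only if it has at most four cherries. For
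a fixed $r\ge3$, we do not determine which other trees satisfy it; a criterion
is proposed in \cite[Conjecture 5.5]{Long}.

\end{document}
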